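# A Short Analysis of Fitted Q-evaluation: Beyond Empirical Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang, Qi and Wong (2024) bounded the error of linear-sieve fitted Q-evaluation (FQE) from $n$ episodes of length $T$. Their first-order term is $T^{3/2}/\sqrt n$ under completeness, and $T/\sqrt n$ when the sieve also approximates the probability ratio functions. We give a short proof of these results, with smaller higher-order terms. We treat the $T$ regressions as one triangular linear system. A single stability estimate for this system controls the importance weights implicit in FQE, and second moments do the rest. The only external tool is the matrix Bernstein inequality, used once. Two examples show that the original statements must include a convention used in their proof and a term displayed in their appendix.

## 1. Introduction

FQE estimates the value of a target policy from offline data by a backward sequence of regressions. Wang, Qi and Wong (2024), henceforth WQW, showed that it can attain the parametric rate with linear horizon dependence even when the regressions are nonparametric. Their proof expands products of estimated transition operators and controls each factor in supremum norm. This takes two chaining arguments, Talagrand's inequality, the bounded difference inequality, matrix concentration and a discretization of the state space.

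We ask three questions about that argument.

- **Q1:** Is uniform convergence over a smooth function class needed?
- **Q2:** Can the horizon be handled without expanding products of random operators?
- **Q3:** Is there a direct reason why smooth ratio functions help an estimator that never models them?

### 1.1 Related Literature

One line of work studies linear FQE by perturbation. Duan and Wang (2020) combine whitened features, matrix concentration and the nonexpansiveness of Markov operators. They also write FQE as an importance sampling estimator. Perdomo et al. (2022) and Amortila et al. (2026) study the discounted problem through a single linear system. Our stability lemma is in this tradition. Linear horizon dependence comes from the total variance argument that Yin and Wang (2020) use in the tabular case and that WQW also use.

A second line of work uses balancing weights. Viviano and Bradic (2021) construct weights sequentially from the past. The closest work to ours is Li and Jiang (2026), who obtain the weights of linear FQE by forward moment matching. They use telescoping and the predictability of the weights to avoid uniform concentration, and these ideas underlie our Section 2.3 and decomposition (9). Their Theorem 1 is a data-dependent bound under realizability, of order $T^2/\sqrt n$ up to a logarithm for weights of order one. They also record a misspecification term and compare the weights with population counterparts.

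Rutgers and Singh (2026) show that recursive plug-in, balancing and doubly robust estimators coincide under least squares. Product remainders are familiar from double reinforcement learning (Kallus and Uehara, 2020).

To obtain WQW's bounds from these ideas, one must control the weights while the horizon and the sieve grow and completeness holds only approximately. We supply this step in Lemmas 1 and 2. We know of no earlier proof of the sieve bounds other than WQW's.

### 1.2 Our Contributions

1. We prove WQW's parametric and nonparametric bounds (their Theorems 3.3, 3.5, 3.8 and 3.12) throughout their range of $n$, $T$ and sieve size $K$. We use neither entropy conditions nor continuity of the basis (**Q1**).
2. We replace the operator expansion by one matrix perturbation (**Q2**). The logarithmic factors and some higher-order terms disappear from the bounds.
3. We show that the fast bound is $T/\sqrt n$ plus the slow bound multiplied by the error of the implicit weights (**Q3**).

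Two qualifications concern the original statements. First, WQW's proof applies completeness to sieve functions, although their assumption does not say so. We make this explicit. Second, their Theorem 3.12 omits a term $K^{-\beta_w}\sqrt{T^3/n}$ that appears in its detailed version, Theorem B.3. We keep this term. Section 4 shows that the statements are false without these two amendments. We do not consider the supplementary bounds in their appendix outside the growth conditions of their main theorems.

## 2. Set Up

### 2.1 Preliminary

Consider a time-inhomogeneous Markov decision process with horizon $T\ge2$, finite action set $\mathcal A$ and rewards $|R_t|\le1$. Write $X_t=(S_t,A_t)$ and $r_t(x)=\mathbb E[R_t\mid X_t=x]$. We observe $n$ independent episodes under a behavior policy $\pi^b$ and want to estimate
$$\nu=\mathbb E^\pi\sum_{t=1}^TR_t .$$
Both policies start from the same known law of $S_1$. We write $\mathbb E$ for expectation under $\pi^b$ and $\mathbb E_n$ for the average over observed episodes.

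Let $\rho_t^\pi$ and $\rho_t^b$ be the densities of $X_t$ under the two policies, and let $w_t=\rho_t^\pi/\rho_t^b$. Put $\mathcal E_t^\pi f=\mathbb E^\pi f(X_t)$. For a function $f$ at stage $t$, define
$$f^\pi(s)=\sum_a\pi_t(a\mid s)f(s,a),\qquad P_{t-1}f(x)=\mathbb E[f^\pi(S_t)\mid X_{t-1}=x].$$
The $Q$-functions satisfy $Q_{T+1}=0$ and $Q_t=r_t+P_tQ_{t+1}$. Thus $\|Q_t\|_\infty\le T-t+1$ and $\nu=\mathcal E_1^\pi Q_1$.

### 2.2 Fitted Q-evaluation

The sieve $\mathcal F$ is spanned by $K$ bounded functions of the state, each multiplied by each action indicator. Its dimension is $m=K|\mathcal A|$. Starting from $\hat Q_{T+1}=0$, FQE computes
$$\hat Q_t\in\arg\min_{f\in\mathcal F}\ \mathbb E_n\big[f(X_t)-R_t-\hat Q_{t+1}^\pi(S_{t+1})\big]^2$$
and returns $\hat\nu=\mathcal E_1^\pi\hat Q_1$.

Let $\|f\|_t^2=\mathbb Ef(X_t)^2$. Let $\phi_t$ be a vector of $m$ functions forming an orthonormal basis of $\mathcal F$ in this norm. The projection onto $\mathcal F$ is $\Pi_tf=\phi_t^\top\mathbb E[\phi_tf]$. At stage $t$ we identify a member of $\mathcal F$ with its coefficient vector in $\phi_t$. Inside expectations, $f_t$ is evaluated at $X_t$ and $f_t^\pi$ at $S_t$.

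### 2.3 Connection with Marginal Importance Sampling

For sequences of functions $u=(u_t)_{t\le T}$ and $f=(f_t)_{t\le T}$, with $f_{T+1}=0$, define
$$B(u,f)=\sum_t\mathbb E\big[u_t(f_t-f_{t+1}^\pi)\big],\qquad \hat B(u,f)=\sum_t\mathbb E_n\big[u_t(f_t-f_{t+1}^\pi)\big].$$
In $B$, data-dependent arguments are held fixed. For the true ratios the sum telescopes:
$$B(w,f)=\mathcal E_1^\pi f_1\qquad\text{for all bounded }f.\tag{1}$$

Let $\hat G_t=\mathbb E_n[\phi_t\phi_t^\top]$. Using pseudoinverses, define weights $\hat w\in\mathcal F^T$ by
$$\hat w_1=\hat G_1^{+}\mathcal E_1^\pi\phi_1,\qquad \hat w_{t+1}=\hat G_{t+1}^{+}\mathbb E_n\big[\hat w_t(X_t)\phi_{t+1}^\pi(S_{t+1})\big].$$
These weights are *predictable*: $\hat w_t$ is determined by the history $\mathcal D_t$ of all episodes up to and including $X_t$.

Suppose every $\hat G_t$ is invertible. For $f\in\mathcal F^T$, the recursion gives $\mathbb E_n[\hat w_1f_1]=\mathcal E_1^\pi f_1$ and $\mathbb E_n[\hat w_{t+1}f_{t+1}]=\mathbb E_n[\hat w_tf_{t+1}^\pi]$. Hence
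$$\hat B(\hat w,f)=\mathcal E_1^\pi f_1\qquad\text{for all }f\in\mathcal F^T.\tag{2}$$
Taking $f=\hat Q$ and using the normal equations of the regressions gives
$$\hat\nu=\hat B(\hat w,\hat Q)=\sum_t\mathbb E_n[\hat w_tR_t].\tag{3}$$

**Additional notation.** Put $\bar w_t=\Pi_tw_t$, $\|u\|^2=\sum_t\|u_t\|_t^2$ and $\|u\|_n^2=\sum_t\mathbb E_nu_t^2$. We use $|\cdot|$ for the Euclidean and Frobenius norms and $\|\cdot\|_{\rm op}$ for the spectral norm. Limits are taken as $n\to\infty$, and $T$, $K$ and the process may vary with $n$. Constants, including those in $\lesssim$, do not depend on $n$, $T$, $K$ or $t$. We write $O_p$ for boundedness in probability, which WQW denote by "$\mathcal O$, W.H.P."

## 3. Error Bounds

**Assumption 1.** For every $t$, we have $\pi_t\le C\pi_t^b$, the population Gram matrix of the basis is invertible, and $\sup_x|\phi_t(x)|\le\zeta$, where $\zeta\le CK$.

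**Assumption 2.** There is $\epsilon\ge0$ such that, for all stages and all $f\in\mathcal F$,
$$\|P_tf\|_\infty\le C\|f\|_{t+1},\qquad \|(I-\Pi_t)P_tf\|_\infty\le\epsilon\|f\|_{t+1},\qquad \|(I-\Pi_t)Q_t\|_\infty\le T\epsilon .$$

Both follow from WQW's hypotheses, as shown in Section 3.3. Distribution shift is measured by
$$\kappa=\frac{\|\bar w\|^2}{T}=\frac1T\sum_t\sup_{f\in\mathcal F}\frac{(\mathcal E_t^\pi f)^2}{\|f\|_t^2}.$$
WQW define $\kappa$ by the same supremum over their model class, and use it as an upper bound for this quantity. Our assumptions imply $\kappa\lesssim1$, because $w_1\le C$ and $|\mathcal E_t^\pi f|\le\|P_{t-1}f\|_\infty\le C\|f\|_t$ for $t\ge2$.

### 3.1 Parametric Setting

**Theorem 1.** *Let $K$ be fixed and let Assumption 1 hold. Suppose $r_t\in\mathcal F$, $P_t\mathcal F\subset\mathcal F$ and $T=o(\sqrt n)$. Then*
$$|\hat\nu-\nu|=O_p\big(\sqrt{T^3\kappa/n}\big).$$
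*If also $w_t\in\mathcal F$ for all $t$, then $|\hat\nu-\nu|=O_p\big(T\sqrt{\kappa/n}+T^{5/2}/n\big)$.*

This implies WQW's Theorems 3.3 and 3.5, whose higher-order term is $T^3\log n\log T/n$.

### 3.2 Nonparametric Setting

We now let $K$ grow, subject to
$$K^2\log n=o(n),\qquad T^2K=o(n),\qquad T\epsilon\le C.\tag{4}$$

#### 3.2.1 The Slower Rate: No Condition on the Ratios

**Theorem 2.** *Under Assumptions 1 and 2 and condition (4),*
$$|\hat\nu-\nu|=O_p\Big(\sqrt{\frac{T^3\kappa}{n}}+T^2\epsilon\Big).$$

#### 3.2.2 The Faster Rate: Approximable Ratios

**Assumption 3.** For every $t$, $\|w_t\|_\infty\le C$ and $\|w_t-\bar w_t\|_\infty\le\eta\le C$.

**Theorem 3.** *Under Assumptions 1–3 and condition (4),*
$$|\hat\nu-\nu|=O_p\Big(\frac T{\sqrt n}+\gamma\Big[\sqrt{\frac{T^3}{n}}+T^2\epsilon\Big]\Big),\qquad\text{where }\ \gamma=\eta+T\sqrt{\frac Kn}.$$

The factor $\gamma$ bounds the root mean square distance between $\hat w_t$ and $w_t$.

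### 3.3 Recovering the Original Bounds

We need the following parts of WQW's Assumptions 3.1, 3.2, 3.7 and 3.11. They are conditions on the sequence of sieves, with constants independent of $K$.

- **(W1)** The densities $\rho_t^b$ are uniformly bounded away from zero and infinity. The Gram matrices are invertible, and $\zeta\lesssim K$.
- **(W2)** There are linear spaces $\mathcal Q^{(t)}$ of bounded functions with $r_t\in\mathcal Q^{(t)}$. The operator $P_t$ maps both $\mathcal Q^{(t+1)}$ and the sieve into $\mathcal Q^{(t)}$. Every $q\in\mathcal Q^{(t)}$ satisfies $\|q-\Pi_tq\|_\infty\lesssim K^{-\beta_Q}\|q\|_\infty$.
- **(W3)** $\|w_t-\Pi_tw_t\|_\infty\lesssim K^{-\beta_w}$.

Here $\beta_Q,\beta_w>1/2$. The mention of the sieve in (W2) is the convention from Section 1.2. WQW use it when they compose estimated operators that are defined on $\mathcal Q^{(t+1)}$ and take values in the sieve.

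By Lemma 4, (W1) and (W2) give Assumptions 1 and 2 with $\epsilon\lesssim K^{-\beta_Q}$. Adding (W3) gives Assumption 3 with $\eta\lesssim K^{-\beta_w}$. Put $\ell=\log n\log T$. WQW's growth conditions are
$$K^2\ell=o(n),\qquad T^2K\ell=o(n),\qquad T=o(K^{\beta_Q}),\tag{5}$$
and they imply (4). Substitution in Theorems 2 and 3 gives the following.

**Corollary 4.** *Under (W1), (W2) and (5), the error is $O_p(\sqrt{T^3\kappa/n}+T^2K^{-\beta_Q})$. If (W3) also holds, it is*
$$O_p\Big(\frac T{\sqrt n}+K^{-\beta_w}\sqrt{\frac{T^3}n}+T^2K^{-\beta_Q-\beta_w}+T^3K^{-\beta_Q}\sqrt{\frac Kn}+\frac{T^{5/2}\sqrt K}{n}\Big).\tag{6}$$

The first claim is WQW's Theorem 3.8 without its term $T^3K\ell/n$. The rate printed in their Theorem 3.12 is
$$\frac T{\sqrt n}+T^2K^{-\beta_Q-\beta_w}+T^3K^{-2\beta_Q}+T^3K^{-\beta_Q}\sqrt{\frac{K\ell}n}+\frac{T^3K\ell}n.\tag{7}$$
This dominates every term of (6) except the second, which appears in the first display of their Theorem B.3. That term is $O(T/\sqrt n)$ whenever $T\lesssim K^{2\beta_w}$. In particular, (7) holds as printed if $\beta_Q\le2\beta_w$, which includes the case $\beta_Q=\beta_w$ of their Corollary 3.13.

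Taken literally, (W2) makes $\mathcal Q^{(t)}$ finite dimensional, since $\Pi_t$ is injective on it for large $K$. Theorems 2 and 3 do not depend on this. Lemma 4 also verifies Assumption 2 in the infinite-dimensional model that motivates WQW, with Hölder rewards and transition densities.

## 4. Two Examples

These examples justify the amendments in Section 1.2 and are not used in the proofs. In both, a state is $(z,y)\in\{-1,0,1\}\times[0,1]$, viewed as a point in three disjoint intervals. The initial state is uniform, $y$ is redrawn uniformly at every step, and $\pi^b$ is uniform. The transitions below keep $\rho_t^b$ uniform. Write $c_j(y)=\cos(2\pi jy)$.

Both bases have Gram eigenvalues bounded below and Lipschitz constants polynomial in $K$. Members of $\mathcal Q^{(t)}$ will be constant on each interval for each action. Thus WQW's remaining regularity conditions also hold.

**Example 1: completeness must cover the sieve.** We adapt the divergence mechanism of Tsitsiklis and Van Roy (1996). The actions are $\pm1$, the next value of $z$ is $a|z|$, and $\pi$ always plays $1$. All rewards vanish except $R_T$, which is an independent fair sign. Hence $\nu=0$.

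The basis starts with $\psi=\mathbf 1\{z=-1\}+3\cdot\mathbf 1\{z=1\}$ and continues with $\mathbf 1\{z=0\}c_j$ for $j\ge0$. Let $\mathcal Q^{(t)}$ be the span of $\mathbf 1\{z=0\}$. For any $\beta_Q$, all of (W1) and (W2) hold except $P_t\mathcal F\subset\mathcal Q^{(t)}$.

Let $\theta_t$ be the coefficient of $\psi\mathbf 1\{a=1\}$ in $\hat Q_t$. The support of this feature is disjoint from those of the others, so for $t<T$,
$$\theta_t=\frac{3\,\mathbb E_n[\psi(S_t)\mathbf 1\{A_t=1\}]}{\mathbb E_n[\psi(S_t)^2\mathbf 1\{A_t=1\}]}\,\theta_{t+1}.$$
The population value of the multiplier is $6/5$. Take $T=K=\lfloor n^{1/4}\rfloor$ and $\beta_Q=2$, so that (5) holds. By Hoeffding's inequality, all multipliers exceed $1.1$ with probability tending to one. Also $\sqrt n\,\theta_T$ has a nondegenerate normal limit.

Now $\hat\nu$ equals $\frac43\theta_1$ plus a contribution from $z=0$. Flipping the rewards of the episodes with $z=0$ reverses that contribution and preserves $\theta_1$. Therefore $|\hat\nu|\ge1.1^T/n$ with probability at least $\frac12-o(1)$, and no polynomial bound holds.

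**Example 2: the second term of (6) cannot be deleted.** There are three actions. Action 3 sends $z$ to $0$. Actions 1 and 2 preserve $z=\pm1$ and send $z=0$ to a fair sign. The reward is $z$. The target plays actions 1 and 2 with probabilities $\frac12\pm\frac14\sum_{j\ge1}j^{-2}c_j(y)$. Order the basis as
$$1,\ z,\ z^2,\ c_1,\ z^2c_1,\ c_2,\ z^2c_2,\ \dots$$

Let $\mathcal Q^{(t)}$ consist of all functions of $(z,a)$. Then (W1) and (W2) hold for any $\beta_Q$, and we may take $\epsilon=0$ when $K\ge3$. We have $w_1=3\pi$ and $w_t=\frac92z^2\pi$ for $t\ge2$. Projection acts on each frequency separately, so (W3) holds with $\beta_w=1$.

Take $K=2J+2$, $T=K^5$, $n=K^{24}$ and $\beta_Q=24$. Then (5) holds, and (7) is $O(K^{-7})$. With $M$ and $\delta_t$ as in Appendix A, equations (9) and (10) and Lemma 3 give
$$\hat\nu-\nu=M(\bar w)+O_p(T^{5/2}\sqrt K/n)=M(\bar w)+O_p(K^{-11}).$$

The projection of $z^2c_J$ is $\frac23c_J$. So on $\{z=0,a=1\}$, for $t\ge2$, we have $\bar w_t=\frac34J^{-2}c_J$ and $|\delta_t|=T-t$. Hence
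$$\operatorname{Var}M(\bar w)=\frac1n\sum_t\mathbb E[\bar w_t^2\delta_t^2]\gtrsim\frac{T^3K^{-4}}n=K^{-13}.$$
The variable $M(\bar w)$ is a sum of $n$ independent centered terms of size $O(T^2/n)=O(K^{-14})$. By Lindeberg's theorem it is asymptotically normal after standardization. The error is therefore of order at least $K^{-13/2}$, and is not $O_p(K^{-7})$.

## References

- Amortila, P., Huang, A., Krishnamurthy, A. and Jiang, N. (2026). A unifying view of coverage in linear off-policy evaluation. *ICLR*. arXiv:2601.19030.
- Duan, Y. and Wang, M. (2020). Minimax-optimal off-policy evaluation with linear function approximation. arXiv:2002.09516.
- Kallus, N. and Uehara, M. (2020). Double reinforcement learning for efficient off-policy evaluation in Markov decision processes. *JMLR* 21.
- Lenglart, E. (1977). Relation de domination entre deux processus. *Ann. Inst. H. Poincaré B* 13.
- Li, X. and Jiang, N. (2026). Q-MMR: Off-policy evaluation via recursive reweighting and moment matching. arXiv:2605.06474.
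- Perdomo, J. C., Krishnamurthy, A., Bartlett, P. and Kakade, S. (2022). A complete characterization of linear estimators for offline policy evaluation. arXiv:2203.04236.
- Rutgers, W. and Singh, R. (2026). Generated outcomes as generated regressors: Equivalences in recursive causal estimation. arXiv:2606.29009.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 389–434.
- Tsitsiklis, J. N. and Van Roy, B. (1996). Feature-based methods for large scale dynamic programming. *Machine Learning* 22.
- Viviano, D. and Bradic, J. (2021). Dynamic covariate balancing: Estimating treatment effects over time with potential local projections. arXiv:2103.01280.
- Wang, J., Qi, Z. and Wong, R. K. W. (2024). A fine-grained analysis of fitted Q-evaluation: Beyond parametric models. *ICML*. arXiv:2406.10438.
- Yin, M. and Wang, Y.-X. (2020). Asymptotically efficient off-policy evaluation for tabular reinforcement learning. *AISTATS*.

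## A. Proof of Main Theorems

We prove Theorems 2 and 3 together. Jensen's inequality and $\pi_t\le C\pi_t^b$ give $\mathbb E(f_t^\pi)^2\le C\|f_t\|_t^2$. In particular, $\mathbb E[\phi_t^\pi\phi_t^{\pi\top}]\preceq CI$. We will repeatedly use
$$\mathbb E|\phi_t|^2+\mathbb E|\phi_t^\pi|^2\lesssim K,\qquad \mathbb E\big|(\mathbb E_n-\mathbb E)Z\big|^2\le\frac{\mathbb E|Z|^2}n,\tag{8}$$
where $Z$ is any vector or matrix function of one episode.

Define the Bellman residuals, the approximation errors and the weighted noise by
$$\delta_t=R_t+Q_{t+1}^\pi(S_{t+1})-Q_t(X_t),\qquad e_t=Q_t-\Pi_tQ_t,\qquad M(u)=\sum_t\mathbb E_n[u_t\delta_t].$$
By Lemma 2, every $\hat G_t$ is invertible with probability tending to one. On that event, (3) gives $\hat\nu=M(\hat w)+\hat B(\hat w,Q)$. Since $Q-e\in\mathcal F^T$, equations (2) and (1) give $\hat B(\hat w,Q-e)=\nu-B(w,e)$. Therefore
$$\hat\nu-\nu=\underbrace{M(\hat w)}_{E_1}+\underbrace{(\hat B-B)(\hat w,e)}_{E_2}+\underbrace{B(\hat w-w,e)}_{E_3}.\tag{9}$$

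The following lemma, proved in Section A.4, controls the weights in all three terms.

**Lemma 1.** *Under the conditions of Theorem 2, with probability tending to one,*
$$\|\hat w\|+\|\hat w\|_n\lesssim\sqrt{T\kappa}+T^{3/2}\epsilon\lesssim\sqrt T.$$
*Under those of Theorem 3, also $\|\hat w-w\|+\|\hat w-w\|_n=O_p(\sqrt T\gamma)$.*

### A.1 Bounding $E_1$

Lemma 1 and the martingale bound of Lemma 3 give
$$E_1=O_p\big(\sqrt{T^3\kappa/n}+T^2\epsilon\sqrt{T/n}\big),$$
which suffices for Theorem 2.

For Theorem 3, write $E_1=M(w)+M(\hat w-w)$. By the same lemmas, the second term is $O_p(\gamma\sqrt{T^3/n})$. For the first, orthogonality of martingale differences and $0\le w_t\le C$ give
$$\mathbb EM(w)^2=\frac1n\sum_t\mathbb E[w_t^2\delta_t^2]\le\frac Cn\sum_t\mathbb E^\pi\delta_t^2.$$
Under $\pi$, the variables $\tilde\delta_t=R_t+Q_{t+1}(X_{t+1})-Q_t(X_t)$ are martingale differences with sum $\sum_tR_t-Q_1(X_1)$. Averaging $\tilde\delta_t$ over $A_{t+1}$ gives $\delta_t$. Hence
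$$\sum_t\mathbb E^\pi\delta_t^2\le\sum_t\mathbb E^\pi\tilde\delta_t^2=\mathbb E^\pi\Big(\sum_tR_t-Q_1(X_1)\Big)^2\le4T^2,$$
and $M(w)=O_p(T/\sqrt n)$.

### A.2 Bounding $E_2$

In coefficients, $E_2=\hat w^\top v$, where $v$ has blocks $(\mathbb E_n-\mathbb E)[\phi_t(e_t-e_{t+1}^\pi)]$. Since $|e_t-e_{t+1}^\pi|\le2T\epsilon$, (8) gives $\mathbb E|v|^2\lesssim T^3\epsilon^2K/n$. Thus
$$|E_2|\le\|\hat w\|\,|v|=O_p\big(T^2\epsilon\sqrt{K/n}\big)=O_p\big(T^2\epsilon\min\{1,\gamma\}\big),$$
where the comparison with $\gamma$ is needed only for Theorem 3.

### A.3 Bounding $E_3$

We have $|E_3|\le2T\epsilon\sum_t\mathbb E|\hat w_t-w_t|$, with $\hat w$ held fixed. Since $\mathbb Ew_t=1$, the sum is at most $\sqrt T\|\hat w\|+T=O_p(T)$. Under Assumption 3 it is also at most $\sqrt T\|\hat w-w\|=O_p(T\gamma)$. So $E_3=O_p(T^2\epsilon)$ in Theorem 2 and $E_3=O_p(T^2\epsilon\gamma)$ in Theorem 3.

Adding the three bounds proves Theorems 2 and 3.

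Theorem 1 is the case $\epsilon=0$. There $\zeta\lesssim1$, and Assumption 2 holds because $\|P_tf\|_\infty\le\|f\|_\infty\le\zeta\|f\|_{t+1}$. If $w_t\in\mathcal F$, then $w_t=\phi_t^\top\mathcal E_t^\pi\phi_t\le\zeta^2$, so Assumption 3 holds with $\eta=0$. In that case $\kappa\ge1$, since $\|w_t\|_t\ge\mathbb Ew_t=1$. ∎

### A.4 Bounding the Weights

*Proof of Lemma 1.* Let $\mathbf B$ and $\hat{\mathbf B}$ be the matrices of $B$ and $\hat B$ on $\mathcal F^T\cong\mathbb R^{mT}$, so that $B(u,f)=u^\top\mathbf Bf$. Work on the event of Lemma 2. There $\|u\|_n^2\le2\|u\|^2$ for all $u\in\mathcal F^T$.

Define a vector $b$ by $b^\top f=B(w-\bar w,f)$ for $f\in\mathcal F^T$. By (1) and (2),
$$\hat{\mathbf B}^\top\hat w=\mathbf B^\top\bar w+b.$$
Put $h_t=(I-\Pi_t)P_tf_{t+1}$. Both $h_t$ and $w_t-\bar w_t$ are orthogonal to $\mathcal F$, so
$$b^\top f=-\sum_t\mathbb E[(w_t-\bar w_t)h_t]=-\sum_t\mathbb E[w_th_t].$$
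Since $\|h_t\|_\infty\le\epsilon\|f_{t+1}\|_{t+1}$, the last expression gives $|b|\le\sqrt T\epsilon$. Lemma 2 now yields the first claim:
$$\|\hat w\|\le2\,|\bar w+\mathbf B^{-\top}b|\lesssim\sqrt{T\kappa}+T^{3/2}\epsilon.$$

Under Assumption 3, the middle expression for $b^\top f$ gives $|b|\le\sqrt T\epsilon\eta$. Moreover,
$$\hat{\mathbf B}^\top(\hat w-\bar w)=b-(\hat{\mathbf B}-\mathbf B)^\top\bar w.$$
The vector $(\hat{\mathbf B}-\mathbf B)^\top\bar w$ has blocks $(\mathbb E_n-\mathbb E)[\bar w_t\phi_t-\bar w_{t-1}\phi_t^\pi]$, with $\bar w_0=0$. The functions $\bar w_t$ are uniformly bounded, so by (8) this vector has second moment $O(TK/n)$. Lemma 2 gives
$$\|\hat w-\bar w\|+\|\hat w-\bar w\|_n=O_p\big(T^{3/2}(\sqrt{K/n}+\epsilon\eta)\big).\tag{10}$$
Both norms of $w-\bar w$ are at most $\sqrt T\eta$, and $T\epsilon\le C$. This proves the second claim. ∎

## B. Additional Lemmas

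We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6) in the following form. Let $Z_i$ be independent centered $m\times m$ matrices with $\|Z_i\|_{\rm op}\le L$. Suppose $\sum_i\mathbb EZ_iZ_i^\top$ and $\sum_i\mathbb EZ_i^\top Z_i$ both have spectral norm at most $\sigma^2$. Then, for $x>0$,
$$\Pr\Big(\Big\|\sum_iZ_i\Big\|_{\rm op}\ge x\Big)\le2m\exp\Big(-\frac{x^2/2}{\sigma^2+Lx/3}\Big).$$

**Lemma 2 (stability).** *Under the conditions of Theorem 2, the following holds with probability tending to one. Every $\hat G_t$ satisfies $\frac12I\preceq\hat G_t\preceq2I$, the matrix $\hat{\mathbf B}$ is invertible, and*
$$|\hat{\mathbf B}^{-\top}v|\le2\,|\mathbf B^{-\top}v|\lesssim T|v|\qquad\text{for all }v\in\mathbb R^{mT}.$$

*Proof.* We have $(\mathbf Bf)_t=f_t-\Pi_tP_tf_{t+1}$. Back substitution gives $\mathbf B^{-1}=I+N$, where $N$ has blocks
$$N_{jt}=\Pi_jP_j\cdots\Pi_{t-1}P_{t-1}\quad(j<t),\qquad N_{jt}=0\quad(j\ge t).$$
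For $f\in\mathcal F$, Assumption 2 and $\|P_tf\|_\infty\le\|f\|_\infty$ give
$$\|\Pi_tP_tf\|_\infty\le\min\big\{(C+\epsilon)\|f\|_{t+1},\ (1+\epsilon)\|f\|_\infty\big\}.$$
Use the first bound for the rightmost factor of $N_{jt}$ and the second for the others. Since $(1+\epsilon)^T\lesssim1$, we get $\|N_{jt}f\|_\infty\lesssim\|f\|_t$. Consequently $\|\mathbf B^{-1}\|_{\rm op}\lesssim T$, and the vector functions $g_{jt}=N_{jt}^\top\phi_j$ satisfy $\sup_x|g_{jt}(x)|\lesssim1$.

Put $\Delta=\hat{\mathbf B}-\mathbf B$. Block $(j,t)$ of $\Delta N$ is
$$(\mathbb E_n-\mathbb E)\big[\phi_j\,(g_{jt}-g_{j+1,t}^\pi)^\top\big],$$
with $g_{T+1,t}=0$. By (8), $\mathbb E|\Delta N|^2\lesssim T^2K/n\to0$.

The matrix $\Delta$ is block bidiagonal. Up to sign, each of its $2T-1$ blocks is $(\mathbb E_n-\mathbb E)[UV^\top]$, where $U=\phi_t$ and $V$ is $\phi_t$ or $\phi_{t+1}^\pi$. We have $|U|,|V|\le\zeta$, and $\mathbb EUU^\top$ and $\mathbb EVV^\top$ have bounded spectral norm. Apply Bernstein's inequality to each block with $L=2\zeta^2$, $\sigma^2\lesssim n\zeta^2$ and $x=n/8$. For some constant $c>0$, condition (4) gives
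$$\Pr\big(\|\Delta\|_{\rm op}>\tfrac14\big)\le4Tm\,e^{-cn/K^2}\to0.$$

Thus, with probability tending to one, $\|\Delta\|_{\rm op}\le\frac14$ and $\|\Delta\mathbf B^{-1}\|_{\rm op}\le\|\Delta\|_{\rm op}+|\Delta N|\le\frac12$. The diagonal blocks of $\Delta$ are $\hat G_t-I$, which gives the claim about $\hat G_t$. The remaining claims follow from $\hat{\mathbf B}=(I+\Delta\mathbf B^{-1})\mathbf B$. ∎

The next lemma is the stopping argument of Lenglart (1977).

**Lemma 3 (predictable weights).** *Suppose each function $u_t$ is determined by $\mathcal D_t$, and $\|u\|_n=O_p(a)$ for a deterministic sequence $a$. Then $M(u)=O_p(Ta/\sqrt n)$.*

*Proof.* Given $\mathcal D_t$, the $n$ copies of $\delta_t$ are independent, centered and bounded by $2T$. So $Y_t=\mathbb E_n[u_t\delta_t]$ are martingale differences with $\mathbb E[Y_t^2\mid\mathcal D_t]\le4T^2\,\mathbb E_nu_t^2/n$.

For $c>0$, let $I_t$ be the indicator of $\sum_{j\le t}\mathbb E_nu_j^2\le c^2a^2$. It is determined by $\mathcal D_t$. The sum $\sum_tI_tY_t$ has second moment at most $4T^2c^2a^2/n$, and it equals $M(u)$ when $\|u\|_n\le ca$. By Chebyshev's inequality,
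$$\Pr\big(|M(u)|>c^2Ta/\sqrt n\big)\le\Pr(\|u\|_n>ca)+4/c^2.$$
Taking $c$ large proves the claim. ∎

**Lemma 4 (verification of the assumptions).** *Condition (W1) implies Assumption 1. Given (W1):*

*(a) Condition (W2) implies Assumption 2 with $\epsilon\lesssim K^{-\beta_Q}$.*

*(b) Condition (W3) implies Assumption 3 with $\eta\lesssim K^{-\beta_w}$.*

*(c) Suppose, instead of (W2), that the rewards $r_t$ and the transition densities $x\mapsto p_t(s'\mid x)$ lie in a fixed Hölder ball for each action. Suppose $\Pi_t$ approximates such functions within $O(K^{-\beta_Q})$ in supremum norm. Then the conclusion of (a) still holds.*

*Proof.* The density bounds keep $\pi_t^b(a\mid s)=\rho_t^b(s,a)/\sum_{a'}\rho_t^b(s,a')$ away from zero. This gives Assumption 1.

(a) Choose a constant $K_0$ at which the relative approximation error in (W2) is at most $\frac12$. Let $\Pi_t^0$ be the projection at that sieve size. For $q\in\mathcal Q^{(t)}$,
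$$\|q\|_\infty\le2\|\Pi_t^0q\|_\infty\lesssim K_0\|q\|_t.$$
Apply this to $q=P_tf$ with $f\in\mathcal F$. Since $\|P_tf\|_t^2\le\mathbb Ef^\pi(S_{t+1})^2\lesssim\|f\|_{t+1}^2$, we obtain the first inequality of Assumption 2. The other two follow by applying (W2) to $P_tf$ and to $Q_t\in\mathcal Q^{(t)}$.

(b) At any sieve size, $|\Pi_tw_t|=|\phi_t^\top\mathcal E_t^\pi\phi_t|\le\zeta^2$. Using (W3) at one fixed size therefore bounds $\|w_t\|_\infty$ by a constant.

(c) For any bounded $f$, we have $P_tf=\int p_t(s'\mid\cdot)f^\pi(s')\,ds'$. The lower density bound gives $\int|f^\pi|\lesssim\|f\|_{t+1}$, so $\|P_tf\|_\infty\lesssim\|f\|_{t+1}$. Applying $I-\Pi_t$ under the integral gives
$$\|(I-\Pi_t)P_tf\|_\infty\lesssim K^{-\beta_Q}\|f\|_{t+1}.$$
The last inequality of Assumption 2 follows by taking $f=Q_{t+1}$ and using $Q_t=r_t+P_tQ_{t+1}$. ∎
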